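\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\title{\bf Generating functions of stable pair invariants\\
via traces and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Obj}{\mathfrak{Obj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
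\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\maketitle

\begin{abstract}
Toda's product formula expresses the Euler characteristics of the
moduli spaces of stable pairs on a Calabi-Yau 3-fold through counting
invariants of $\mu$-limit semistable objects and of one dimensional
semistable sheaves. We give a short proof of it which uses neither
Joyce's no-poles theorem, nor his wall-crossing formula, nor any Lie
or Poisson structure. Their place is taken by a trace property of the
virtual Poincar\'e polynomial and by Lagrange interpolation.
\end{abstract}

\section{Introduction}
The generating series of stable pairs on a Calabi-Yau 3-fold is
rational because it splits into a polynomial part and the exponential
of a periodic part. This splitting was found by Toda~\cite{Toda},
and its proofs rely on a deep theorem of Joyce about Ringel-Hall
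algebras. In this article we prove Toda's theorem using only the
formal properties of these algebras.

\subsection{Stable pairs and rationality}
Let $X$ be a smooth projective complex 3-fold with $K_X\cong\oO_X$.
A \emph{stable pair} is a morphism $s\colon\oO_X\to F$ with zero
dimensional cokernel, where $F$ is zero or a pure one dimensional
sheaf. The pairs with $[F]=\beta$ and $\chi(F)=n$ have a fine
projective moduli space $P_n(X,\beta)$, by Pandharipande and
Thomas~\cite{PT}. Writing $e$ for the topological Euler
characteristic, we put
$$P_\beta^{eu}(q)=\sum_{n\in\ZZ}e(P_n(X,\beta))q^n.$$
The Euler characteristic version of the rationality conjecture
of~\cite{PT} says that this is the expansion of a rational function
invariant under $q\leftrightarrow 1/q$.

\subsection{Wall-crossing and the no-poles theorem}
Toda proved this statement by comparing stable pairs with two
invariants $L^{eu}_{n,\beta}$ and $N^{eu}_{n,\beta}$. The first
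counts $\mu$-limit semistable complexes of rank $-1$, and the second
counts one dimensional semistable sheaves. (See
Definition~\ref{def:inv}.) He constructs the moduli stacks of
$\mu$-limit semistable objects, applies the wall-crossing formula
of~\cite{Joy4}, and evaluates the resulting sum over graphs.

The combinatorics was later streamlined by Bridgeland~\cite{BrH},
Toda~\cite{Tsurvey}, and Beentjes, Calabrese and Rennemo~\cite{BCR}.
These papers assume $H^1(\oO_X)=0$ and also treat virtual counts. In
the shortest form of the argument, crossing a wall is conjugation by
the class $\delta$ of the stack of semistable sheaves of one slope.
One writes $\delta=\exp(\epsilon)$, expands the conjugation in Poisson
brackets with $(\LL-1)\epsilon$, where $\LL$ is the class of the
affine line, and applies a Poisson homomorphism. For this,
$(\LL-1)\epsilon$ must be a combination of varieties with no pole at
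$\LL=1$. That is Joyce's \emph{no-poles
theorem}~\cite[Theorem~8.7]{Joy3}, \cite[Theorem~6.3]{BrH}, and it is
the hard part of the argument. Its proof needs the theory of virtual
indecomposables, or the analysis of the inertia operator by Behrend
and Ronagh~\cite{BR}.

Stoppa and Thomas~\cite{ST} avoided this theory for a different
wall-crossing, from ideal sheaves to stable pairs, where the wall
consists of zero dimensional sheaves. Their argument does not involve
the invariants $L^{eu}_{n,\beta}$ or $N^{eu}_{n,\beta}$.

\subsection{Main result}
Put $L_\beta^{eu}(q)=\sum_{n\in\ZZ}L^{eu}_{n,\beta}q^n$ and
$N_\beta^{eu}(q)=\sum_{n>0}nN^{eu}_{n,\beta}q^n$. We prove
\cite[Theorem~4.7, Corollary~4.8]{Toda} with the original definitions
of the invariants and with no condition on $H^1(\oO_X)$.

\begin{thm}[Theorem~\ref{thm:main}]
The following identity holds:
$$\sum_{\beta\ge0}P_\beta^{eu}(q)v^\beta=
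\Bigl(\sum_{\beta\ge0}L_\beta^{eu}(q)v^\beta\Bigr)\cdot
\exp\Bigl(\sum_{\beta>0}N_\beta^{eu}(q)v^\beta\Bigr).$$
\end{thm}

\begin{cor}[Corollary~\ref{cor:main}]
Each $P_\beta^{eu}(q)$ is the expansion at $q=0$ of a rational
function invariant under $q\leftrightarrow1/q$.
\end{cor}

The idea is as follows. Taking virtual Poincar\'e polynomials defines
a linear map $\int$ on the Hall algebra. It is not multiplicative, but
by Serre duality it is a twisted trace. So a conjugation need not be
expanded at all: for $b$ of rank $-1$,
$$\int\delta^{-1}*b*\delta=\int J(\LL^{-1})*b,\qquad
J(x)=\delta(x)*\delta^{-1},$$
where $\delta(x)$ gives a sheaf $F$ the weight $x^{\chi(F)}$. Each
component of $J(x)$ is a polynomial in $x$. At $x=\LL^k$, for
infinitely many $k>0$, it is the class of a space of framed sheaves.
By interpolation in $k$ we can therefore take Euler characteristics at
$k=-1$, which gives the wall-crossing factor, and differentiate at
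$k=0$, which gives the numbers $nN^{eu}_{n,\beta}$. This is
Proposition~\ref{prop:key}. The existence of the limits defining the
invariants comes out of the proof. We also need no separate moduli
theory of limit semistable objects, since boundedness passes from
$P_n(X,\beta)$ across each wall.

Several ingredients are borrowed. For zero dimensional sheaves, the
two properties of $\int$ in Lemma~\ref{lem:trace} are the tools
of~\cite{ST}. The framing identity is that of Engel and
Reineke~\cite[Lemma~5.1]{ER}. The series $J(\LL^k)$ and their
multiplicativity in $k$ appear in Reineke's work~\cite[Section~3]{Re}
on quivers, where $\int$ is an algebra homomorphism. The framed
sheaves are the pairs of Joyce and Song~\cite{JS}, who compute their
invariants by means of the no-poles theorem. The objects of
Section~\ref{sec:lim} and their relation to stable pairs come
from~\cite{Tolim,Toda}, and our treatment is close to that of
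$(\mathcal{T},\mathcal{F})$-pairs in~\cite{BCR}. The corollary is
deduced as in~\cite{Toda}. What is new, as far as we know, is the
interpolation step and its combination with the twisted trace. The
results we use without proof are general facts, listed in
subsections~\ref{sub:set} and~\ref{sub:hall}.

\subsection{Convention}
We work over $\CC$, and $X$ is connected. We fix an ample divisor
$\omega$ and write $F(m)=F\otimes\oO_X(m\omega)$. Curve classes are
numerical classes; $\beta>0$ means that $\beta$ is effective and
non-zero, and $\beta\ge0$ also allows $\beta=0$. An object of $D^b(X)$
with Chern character $(r,0,\beta,n)$ is said to have \emph{rank} $r$,
\emph{type} $(n,\beta)$ and \emph{degree} $\omega\beta$.

\section{Ringel-Hall algebras and framed sheaves}\label{sec:hall}
In this section we recall the Hall algebra and prove the two
statements which replace Joyce's theory.

\subsection{Setting}\label{sub:set}
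Let $\cC\subset\Coh(X)$ consist of the sheaves of dimension at most
one. The tilt of $\Coh(X)$ at $\cC$ is the abelian category
$$\aA^p=\left\{E\in D^b(X):
\begin{array}{l}\hH^0(E)\in\cC,\quad \Hom(\cC,\hH^{-1}(E))=0,\\
\hH^i(E)=0\text{ for }i\ne-1,0\end{array}\right\}.$$
The long exact cohomology sequence shows that $\cC$ is closed under
subobjects, quotients and extensions in $\aA^p$.

The slope of $0\neq F\in\cC$ is
$\mu(F)=\chi(F)/\deg F\in\QQ\cup\{\infty\}$. For $\lambda\in\QQ$, let
$\cC_\lambda$ consist of the semistable sheaves of slope $\lambda$ and
the zero sheaf. Besides the existence of $P_n(X,\beta)$, we use the
following classical facts.
\begin{itemize}
\item Harder-Narasimhan filtrations exist in $\cC$. The category
$\cC_\lambda$ is closed under kernels, cokernels and extensions, and
its objects of a given type form a stack of finite type~\cite{HL}.
\item For each $d$, only finitely many $\beta\ge0$ have
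$\omega\beta\le d$. There is also $c_d\ge0$ with
$\chi(\oO_C)\ge-c_d$ for all subschemes $C\subset X$ of dimension at
most one and degree at most $d$. (See~\cite[Corollary~1.19]{KM}
and~\cite[Section~3]{Tolim}.)
\end{itemize}

\subsection{Ringel-Hall algebras}\label{sub:hall}
The objects of $\aA^p$ form an Artin stack $\Obj$, locally of finite
type~\cite{Lie}, \cite[Section~3]{Tolim}. Let
$\Upsilon(\xX)\in\QQ(t)$ be the virtual Poincar\'e polynomial of a
finite type stack $\xX$ with affine stabilizers. We normalize it so
that $\Upsilon(Y)|_{t=1}=e(Y)$ for a variety $Y$, and put
$\LL=\Upsilon(\mathbb{A}^1)=t^2$. The Hall algebra is
$$H=K(\mathrm{St}/\Obj)\otimes_{K(\mathrm{St}/\CC),\Upsilon}\QQ(t).$$
It is spanned by the classes $[\xX\to\Obj]$ of such stacks, it is
graded by the Chern character, and it carries the linear form
$\Pi[\xX\to\Obj]=\Upsilon(\xX)$. We need the following formal
properties~\cite[Section~5]{Joy2}, \cite[Sections~3, 4, 6]{BrI}.
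\begin{itemize}
\item[(H1)] Classes are additive over stratifications. Two stacks have
the same class if there is a morphism between them over $\Obj$ which
is an equivalence on $\CC$-points. Passing to a vector bundle of rank
$r$, or to a $\mathbb{G}_m$-torsor, multiplies a class by $\LL^r$, or
by $\LL-1$. The classes of varieties span $H$.
\item[(H2)] There is an associative product $*$, whose unit is the
class of the zero object. The product $[\xX_1]*[\xX_2]$ is the class
of the stack of exact sequences $0\to A\to E\to B\to0$ with $A$ from
$\xX_1$ and $B$ from $\xX_2$. This stack is of finite type, and its
fiber over $(A,B)$ is $[\Ext^1(B,A)/\Hom(B,A)]$, with the trivial
action. If the $\xX_i$ are varieties, it is a trivial fibration over
each stratum of a suitable stratification of $\xX_1\times\xX_2$.
\end{itemize}
For the last statement, one stratifies until the perfect complex with
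fibers $\mathbf{R}\Hom(B,A)$ is a sum of shifted trivial bundles. The
Hall algebra of~\cite{Toda} maps to $H$ compatibly with $*$ and $\Pi$,
so the invariants defined there can be computed in $H$.

A set of objects is \emph{constructible} if it is the set of
$\CC$-points of a finite union of locally closed finite type substacks
of $\Obj$. By (H1), such a set has a class in $H$. By (H2) and
Chevalley's theorem, the extensions between members of two
constructible sets form a constructible set.

\begin{defi}
Let $\Lambda\subset\QQ(t)$ be the ring of functions with no pole at
$t=1$. An element of $H$ is \emph{regular} if it is a $\Lambda$-linear
combination of classes $[Y\to\Obj]$ with $Y$ a variety.
\end{defi}
A finite type stack with trivial stabilizers is an algebraic space, so
it is stratified by varieties and its class is regular.

We work with formal sums $a=\sum_{n\in\ZZ,\,\beta\ge0}a_{n,\beta}$,
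where $a_{n,\beta}\in H$ has type $(n,\beta)$. We call $a$ a
\emph{series of slope $\lambda$} if all its components have rank zero
and $n=\lambda\,\omega\beta$. We call it a \emph{series of rank $-1$}
if all its components have rank $-1$. A series of slope $\lambda$ has
finitely many components of bounded degree. Hence the series of slope
$\lambda$ form an algebra, and those of rank $-1$ form a bimodule over
it. Put
$$a(x)=\sum x^na_{n,\beta},\qquad
\partial a=\sum n\,a_{n,\beta},\qquad
\int a=\sum\Pi(a_{n,\beta})q^nv^\beta.$$
The map $a\mapsto a(x)$ is multiplicative, and $\partial$ is a
derivation. A series $a$ is regular if all its components are, and we
then write $e(a)=(\int a)|_{t=1}$.

\subsection{The trace property}
\begin{lem}\label{lem:trace}
Let $a$ be a series of slope $\lambda$, and let $b$ be a series of
slope $\lambda$ or of rank $-1$.

(i) We have $\int b*a=\int a*b$ in the first case, and
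$\int b*a=\int a(\LL^{-1})*b$ in the second.

(ii) If $a$ and $b$ are regular, then $\int a*b$ has no pole at $t=1$,
and its value there is $e(a)e(b)$.
\end{lem}
\begin{proof}
By linearity we may assume that $a$ and $b$ are classes of varieties
$Y_1$ and $Y_2$, parameterizing objects $A$ and $B$ with
$\ch(A)=(0,0,\beta,n)$ and $\ch(B)=(r,0,\beta',n')$. Put
$h(A,B)=\dim\Ext^1(A,B)-\dim\Hom(A,B)$. By (H2), there is a
stratification $Y_1\times Y_2=\coprod W$, with $h(A,B)$ and $h(B,A)$
constant on each stratum, such that
$$\Pi(a*b)=\sum_W\LL^{h(B,A)}\Upsilon(W),\qquad
\Pi(b*a)=\sum_W\LL^{h(A,B)}\Upsilon(W).$$
Setting $t=1$ gives (ii). By Serre duality and Riemann-Roch,
$h(A,B)-h(B,A)=-\chi(A,B)=rn$, which gives (i).
\end{proof}

\subsection{Framed sheaves and interpolation}
Let $\delta_\lambda$ be the series of slope $\lambda$ given by the
stack of objects of $\cC_\lambda$. Its constant term is $1$, so
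$\delta_\lambda^{-1}$ and $\log\delta_\lambda$ are defined. Put
$$J_\lambda(x)=\delta_\lambda(x)*\delta_\lambda^{-1}.$$

\begin{prop}\label{prop:key}
Let $\lambda>0$. The series $(\LL-1)\int\partial\log\delta_\lambda$
has no pole at $t=1$; let $\mathsf{N}_\lambda$ be its value there. For
every $k\in\ZZ$, the series $J_\lambda(\LL^k)$ is regular and
$$e(J_\lambda(\LL^k))=\exp(k\,\mathsf{N}_\lambda).$$
\end{prop}
\begin{proof}
We write $\delta=\delta_\lambda$ and $J=J_\lambda$.

\medskip\noindent
\emph{Step 1. Each component of $J(\LL^k)$ is regular for infinitely
many $k$.}
Fix $d$ and consider only sheaves of degree at most $d$. Those in
$\cC_\lambda$ form a bounded family. So for infinitely many integers
$k$, the number $m=(k-1)\lambda$ is an integer such that $H^1(F(m))=0$
for all of them. Then $h^0(F(m))=\chi(F)+m\deg F=k\chi(F)$. By (H1),
the stack of pairs $(F,s)$ with $F\in\cC_\lambda$ and $s\in H^0(F(m))$
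has class $\delta(\LL^k)$.

The subsheaves of $F$ lying in $\cC_\lambda$ are closed under
intersection. Hence there is a smallest one $F_s$ with
$s\in H^0(F_s(m))$. Call $(F,s)$ \emph{cyclic} if $F_s=F$. The
non-cyclic pairs are the image of the finite type stack of data
$F'\subsetneq F$ in $\cC_\lambda$, $s\in H^0(F'(m))$. So the cyclic
pairs form a constructible set, and we let $\gamma$ be its class over
$\Obj$. If $g$ is an automorphism of a cyclic pair, then $\ker(g-1)$
lies in $\cC_\lambda$ and contains $s$, so $g=1$. Thus $\gamma$ is
regular.

A pair $(F,s)$ has exactly one subobject $F'\in\cC_\lambda$ such that
$(F',s)$ is a cyclic pair, namely $F_s$. By (H1), this gives
$\delta(\LL^k)=\gamma*\delta$. Therefore $J(\LL^k)=\gamma$ in degrees
at most $d$.

\medskip\noindent
\emph{Step 2. Interpolation.}
Substitute $x=1+(\LL-1)y$. Since $\lambda>0$, each component of $J$
becomes a polynomial $p(y)\in H[y]$. The point $x=\LL^k$ corresponds
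to
$$y=[k]=\frac{\LL^k-1}{\LL-1}\in\Lambda,\qquad [k]|_{t=1}=k.$$
In particular $[k]-[k']$ is a unit of $\Lambda$ when $k\ne k'$. Let
$l\ge\deg p$. By Step~1 there are distinct integers $k_0,\dots,k_l$
such that all $p([k_i])$ are regular. Lagrange's formula
$$p(y)=\sum_{i=0}^l p([k_i])\prod_{j\ne i}\frac{y-[k_j]}{[k_i]-[k_j]}$$
shows that every coefficient of $p$ is regular. Hence $J(\LL^k)$ is
regular for all $k\in\ZZ$. Applying $e$ to the coefficients, we get a
series $f(y)$ in $q$ and $v$, with coefficients in $\QQ[y]$, such that
\begin{equation}\label{eq:f}
f(k)=e(J(\LL^k))\quad(k\in\ZZ),\qquad
f'(0)=e\bigl((\LL-1)\,\partial\delta*\delta^{-1}\bigr).
\end{equation}

\medskip\noindent
\emph{Step 3. Computation of $f$.}
We have
$$J(\LL^{k+1})=
\bigl(\delta(\LL^{k+1})*\delta(\LL^k)^{-1}\bigr)*J(\LL^k).$$
The first factor is obtained from $J(\LL)$ by multiplying the
component of type $(n,\beta)$ by $\LL^{kn}$. So
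Lemma~\ref{lem:trace}~(ii) gives $f(k+1)=f(1)f(k)$. As $f(0)=1$, the
identity $f(y)=\exp(y\log f(1))$ holds at all integers. Both sides
have polynomial coefficients, so it holds identically, and
$f(y)=\exp(yf'(0))$.

Finally put $u=\delta-1$. By Lemma~\ref{lem:trace}~(i),
$\int\partial(u^l)=l\int\partial u*u^{l-1}$. Hence
$$\int\partial\log\delta
=\sum_{l\ge1}(-1)^{l-1}\int\partial u*u^{l-1}
=\int\partial\delta*\delta^{-1}.$$
Comparing with (\ref{eq:f}), we see that $\mathsf{N}_\lambda$ exists
and equals $f'(0)$.
\end{proof}

\section{$\mu$-limit stability and stable pairs}\label{sec:lim}
In this section we join the $\mu$-limit semistable objects to the
stable pairs by a family of sets $\sS_\lambda$.

\subsection{Definition of $\mu$-limit stability}
The theorem involves the $\mu_\sigma$-limit stability of~\cite{Toda}
only for $\sigma=i\omega$, where the definition reads as follows. For
$0\ne E\in\aA^p$ with $\ch(E)=(r,\xi,\beta,n)$, we have $r\le0$, and
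we put
$$Z^\dag_m(E)=\begin{cases}
\frac12m^2\omega^2\xi-\frac{i}{6}m^3\omega^3r,& r<0,\\[2pt]
\frac12m^2\omega^2\xi+im\,\omega\beta,& r=0,\ E\notin\cC,\\[2pt]
-n+im\,\omega\beta,& E\in\cC.\end{cases}$$
Let $\phi(E)=\frac1\pi\arg Z_m^\dag(E)\in(\frac14,\frac54)$. We regard
it as a function of $m\gg0$, and compare phases for $m\gg0$.

\begin{defi}
An object $E\in\aA^p$ is \emph{$\mu$-limit semistable} if
$\phi(A)\le\phi(B)$ for every exact sequence $0\to A\to E\to B\to0$ in
$\aA^p$ with $A,B\neq0$.
\end{defi}

In the second case above, $\hH^{-1}(E)$ is two dimensional, so
$\omega^2\xi<0$. The three cases therefore give the following.
\begin{itemize}
\item[(P1)] If $r<0$, then $\phi(E)\to1/2$ as $m\to\infty$. If also
$\xi=0$, then $\phi(E)=1/2$.
\item[(P2)] If $r=0$ and $E\notin\cC$, then $\phi(E)\to1$.
\item[(P3)] On $\cC$, the phase is a strictly increasing function of
the slope, equal to $1/2$ at slope $0$.
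\end{itemize}
In particular, on $\cC$ we recover the usual semistability of sheaves.

\subsection{Characterization of $\mu$-limit semistable objects}
Let $\rR$ consist of the objects of $\aA^p$ which are isomorphic to
$\oO_X[1]$ outside a closed set of dimension at most one. For
$E\in\rR$, the sheaf $\hH^{-1}(E)$ is torsion free with double dual
$\oO_X$. So there is an exact sequence in $\aA^p$,
\begin{equation}\label{eq:IQ}
0\to I_C[1]\to E\to Q\to0,\qquad\dim C\le1,\quad Q\in\cC,
\end{equation}
and $E$ has type $(\chi(\oO_C)+\chi(Q),\,[C]+[Q])$. In particular
$\deg E\ge0$. If one end of a short exact sequence is in $\cC$, then
the other end is in $\rR$ exactly when the middle term is. Hence a
subobject or quotient of $E\in\rR$ which lies in $\cC$ has degree at
most $\deg E$.

\begin{defi}
For $\lambda\in\QQ$ and $F\in\cC$, put
$\theta_\lambda(F)=\chi(F)-\lambda\deg F$. Let $\sS_\lambda$ be the
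set of $E\in\rR$ such that
\begin{itemize}
\item[(a)] $\theta_\lambda(F)\le0$ for every non-zero subobject
$F\subset E$ with $F\in\cC$;
\item[(b)] $\theta_\lambda(G)\ge0$ for every non-zero quotient
$E\twoheadrightarrow G$ with $G\in\cC$.
\end{itemize}
Let $\sS_\lambda^-\subset\sS_\lambda$ be defined by strict inequality
in (a), and $\sS_\lambda^+\subset\sS_\lambda$ by strict inequality in
(b).
\end{defi}
The finite slopes of sheaves of degree at most $d$ lie in
$\frac1{d!}\ZZ$. Therefore
\begin{equation}\label{eq:chamber}
\sS^-_\lambda=\sS^+_{\lambda-1/d!}\quad
\text{in degrees at most }d,\qquad\lambda\in\tfrac1{d!}\ZZ.
\end{equation}

\begin{lem}\label{lem:char}
The $\mu$-limit semistable objects of rank $-1$ with trivial
determinant are exactly the objects of $\sS_0$.
\end{lem}
\begin{proof}
Let $E$ be such a semistable object, and let $T\subset\hH^{-1}(E)$ be
the torsion subsheaf. Then $T[1]$ is a subobject of $E$, so $T=0$ by
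(P1) and (P2). As the determinant is trivial, $E\in\rR$.

Now let $E\in\rR$, and let $0\to A\to E\to B\to0$ be exact with
$A,B\ne0$. One of $A$, $B$ has rank zero. If it is $A$, then
$\hH^{-1}(A)\subset I_C$ vanishes, so $A\in\cC$, and
$\phi(A)\le\phi(B)$ means $\chi(A)\le0$. If it is $B$, then
$\phi(A)\le\phi(B)$ is automatic for $B\notin\cC$, and means
$\chi(B)\ge0$ for $B\in\cC$.
\end{proof}

\begin{lem}\label{lem:wall}
(i) An object $E\in\aA^p$ lies in $\sS_\lambda$ if and only if it has
a subobject $F\in\cC_\lambda$ with $E/F\in\sS^-_\lambda$. This
subobject is unique.

(ii) An object $E\in\aA^p$ lies in $\sS_\lambda$ if and only if it has
a subobject $E'\in\sS^+_\lambda$ with $E/E'\in\cC_\lambda$. This
subobject is unique.

(iii) If $E\in\sS_\lambda^\pm$, then $\End(E)=\CC$.
\end{lem}
\begin{proof}
(i) Conditions (a) and (b) make sense for any object of $\aA^p$. They
hold on $\cC_\lambda$, and they are preserved by extensions because
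$\theta_\lambda$ is additive. This gives the ``if'' part.

For $E\in\sS_\lambda$, choose $F\subset E$ of maximal degree among the
subobjects in $\cC$ with $\theta_\lambda(F)=0$. Then $F\in\cC_\lambda$
by (a), and $E/F$ inherits (b). Suppose that a non-zero subobject
$F'/F\subset E/F$ in $\cC$ has $\theta_\lambda(F'/F)\ge0$. Then (a)
forces $\theta_\lambda(F')=\theta_\lambda(F'/F)=0$. So $F'/F$ is not
zero dimensional, which contradicts the maximality of $\deg F$. Hence
$E/F\in\sS_\lambda^-$. Uniqueness follows from
$\Hom(\cC_\lambda,\sS_\lambda^-)=0$: a non-zero image would satisfy
both $\theta_\lambda\ge0$ and $\theta_\lambda<0$.

(ii) Reverse the arrows and the inequalities in (i), starting from a
quotient $G\in\cC$ of maximal degree with $\theta_\lambda(G)=0$.

(iii) Let $g\in\End(E)$. As $\End(I_C)=\CC$, we may subtract a scalar
and assume $\hH^{-1}(g)=0$. Let $G$ be the image of $g$ in $\aA^p$.
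Since $\hH^{-1}(G)\to\hH^{-1}(E)$ is injective, the map
$\hH^{-1}(E)\to\hH^{-1}(G)$ is zero. So $\hH^{-1}(G)$ embeds into
$\hH^0(\ker g)\in\cC$, and must vanish. Thus $G\in\cC$ is both a
subobject and a quotient of $E$. One of (a), (b) is strict, so $G=0$.
\end{proof}

\subsection{Stable pairs}
Let $\lambda\ge0$, and let $E\in\sS_\lambda$ have type $(n,\beta)$
with $\omega\beta\le d$. Applying (b) to (\ref{eq:IQ}), we get
\begin{equation}\label{eq:bound}
n\ge-c_d+\lambda\deg Q\ge-c_d.
\end{equation}

\begin{lem}\label{lem:PT}
Suppose that $\omega\beta\le d$ and $\lambda>\max(0,n+c_d)$. Sending
$(F,s)$ to the complex $(\oO_X\to F)$, with $F$ in degree zero, gives
a bijection from the points of $P_n(X,\beta)$ to the isomorphism
classes of type $(n,\beta)$ in $\sS^+_\lambda$.
\end{lem}
\begin{proof}
For $G\in\cC$, Serre duality gives $\Ext^i(G,\oO_X)=0$ for $i\le1$,
and also for $i=2$ if $G$ is zero dimensional.

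Let $E\in\sS_\lambda^+$ have type $(n,\beta)$. By (\ref{eq:bound}),
$Q$ is zero dimensional. Hence $I_C[1]\to\oO_X[1]$ extends to a
morphism $E\to\oO_X[1]$, which we complete to a triangle
$\oO_X\xrightarrow{s}F\to E\to\oO_X[1]$. Taking cohomology, we see
that $F$ is a sheaf, and that $s$ has image $\oO_C$ and cokernel $Q$.
So
\begin{equation}\label{eq:pair}
0\to F\to E\to\oO_X[1]\to0
\end{equation}
is exact in $\aA^p$. By (a), $F$ has no zero dimensional subsheaf, so
$(F,s)$ is a stable pair.

Conversely, a point of $P_n(X,\beta)$ gives $E\in\rR$ and a sequence
(\ref{eq:pair}). A quotient of $E$ in $\cC$ is a quotient of
$\hH^0(E)$, hence zero dimensional, so (b) holds strictly. A non-zero
subobject $G\in\cC$ of $E$ maps to zero in $\oO_X[1]$. So $G\subset F$
and $\deg G\ge1$. The sheaf $F/G$ has a section with zero dimensional
cokernel, so $\chi(F/G)\ge-c_d$. Therefore
$\chi(G)\le n+c_d<\lambda\deg G$, which proves (a).

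Finally (\ref{eq:pair}) gives $\Hom(E,\oO_X[1])=\CC$. So $E$
determines the above triangle, and hence $(F,s)$, up to isomorphism.
\end{proof}

\subsection{Classes in the Hall algebra}
\begin{prop}\label{prop:hall}
Let $\lambda\ge0$. The objects of a given type in $\sS_\lambda$, or in
$\sS_\lambda^\pm$, form a constructible set. The resulting series
$\sigma_\lambda$ and $\sigma_\lambda^\pm$ of rank $-1$ satisfy
\begin{equation}\label{eq:hall}
\delta_\lambda*\sigma_\lambda^-=\sigma_\lambda
=\sigma_\lambda^+*\delta_\lambda,
\end{equation}
and the series $(\LL-1)\sigma^\pm_\lambda$ are regular.
\end{prop}
\begin{proof}
Fix $d$ and $n_0$, and consider only the types with $\omega\beta\le d$
and $n\le n_0$. Since $\lambda\ge0$, removing a factor in
$\cC_\lambda$ does not leave this range. As $d$ is arbitrary, it is
enough to treat $\lambda\in\frac1{d!}\ZZ$, and we use descending
induction on $\lambda$.

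For $\lambda\gg0$, the set $\sS_\lambda^+$ is constructible in each
type, by Lemma~\ref{lem:PT}. Suppose that this holds for a given
$\lambda$. Then it holds for $\sS_\lambda$, by
Lemma~\ref{lem:wall}~(ii). It then holds for $\sS^-_\lambda$, which by
Lemma~\ref{lem:wall}~(i) is obtained from $\sS_\lambda$ by removing
all extensions $0\to F\to E\to E'\to0$ with $0\ne F\in\cC_\lambda$ and
$E'\in\sS_\lambda$. Now (\ref{eq:chamber}) continues the induction.

The identities (\ref{eq:hall}) follow from
Lemma~\ref{lem:wall}~(i), (ii) and (H1). For regularity, fix $x\in X$
and consider the $\mathbb{G}_m$-torsor over $\sS_\lambda^\pm$ of
non-zero vectors in the line $\det(E)|_x$. Its class is
$(\LL-1)\sigma_\lambda^\pm$. By Lemma~\ref{lem:wall}~(iii), the
automorphisms of $E$ are scalars, and these act on the line with
weight $-1$. So the torsor has trivial stabilizers.
\end{proof}

\section{Generating functions of stable pair invariants}
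We now recall the definition of the invariants and combine
Propositions~\ref{prop:key} and~\ref{prop:hall}. For $\lambda\ge0$ we
put
$$M_\lambda^\pm=e\bigl((\LL-1)\sigma_\lambda^\pm\bigr).$$

\subsection{Counting invariants}
Let $w$ be the Chern character of a non-zero object of $\aA^p$. Let
$\delta^w$ denote the stack of $\mu$-limit semistable objects with
Chern character $w$, and put
\begin{equation}\label{eq:eps}
\epsilon^w=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}
\sum_{\substack{w_1+\dots+w_l=w\\ \phi(w_i)=\phi(w)}}
\delta^{w_1}*\dots*\delta^{w_l},
\end{equation}
where the $w_i$ are Chern characters of non-zero objects of $\aA^p$.
For all other $w$, put $\epsilon^w=0$. Let $\Xi$ denote restriction to
the objects with trivial determinant.

\begin{defi}[{\cite[Definition~4.1]{Toda}}]\label{def:inv}
We set
\begin{align*}
L^{eu}_{n,\beta}&=(\LL-1)\,\Pi\bigl(\Xi\,\epsilon^{(-1,0,\beta,n)}\bigr)
\big|_{t=1},&&\beta\ge0,\\
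N^{eu}_{n,\beta}&=(\LL-1)\,\Pi\bigl(\epsilon^{(0,0,\beta,n)}\bigr)
\big|_{t=1},&&\beta>0.
\end{align*}
\end{defi}

\begin{lem}\label{lem:inv}
These numbers are well defined, and
$$\sum_{n,\beta}L^{eu}_{n,\beta}q^nv^\beta=M_0^+=M_0^-,\qquad
\sum_{\beta>0,\ n=\lambda\omega\beta}nN^{eu}_{n,\beta}q^nv^\beta
=\mathsf{N}_\lambda\quad(\lambda>0).$$
\end{lem}
\begin{proof}
Let $w=(0,0,\beta,n)$ have slope $\lambda$. The $w_i$ in
(\ref{eq:eps}) have rank zero, so by (P2) and (P3) they are classes of
sheaves in $\cC$ of slope $\lambda$. Hence $\epsilon^w$ is the
component of $\log\delta_\lambda$ of type $(n,\beta)$. For $n>0$, the
claims on $N^{eu}_{n,\beta}$ now follow from
Proposition~\ref{prop:key}. Tensoring with $\oO_X(1)$ identifies
$\cC_\lambda$ with $\cC_{\lambda+1}$. So $\Pi(\epsilon^w)$ is periodic
in $n$ with period $\omega\beta$, and $N^{eu}_{n,\beta}$ is defined
for all $n$.

Let $w=(-1,0,\beta,n)$, so that $\phi(w)=1/2$. Exactly one $w_i$ has
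rank $-1$. By (P2) and (P3), the others are classes of sheaves in
$\cC$ of slope zero. These sheaves have trivial determinant, so $\Xi$
can be moved onto the factor of rank $-1$. With $u=\delta_0-1$,
Lemma~\ref{lem:char} gives
$$\sum_{n,\beta}\Xi\,\epsilon^{(-1,0,\beta,n)}
=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\sum_{i+j=l-1}u^i*\sigma_0*u^j.$$
Since $u(\LL^{-1})=u$, the $l$ terms of the inner sum have the same
integral, by Lemma~\ref{lem:trace}~(i). So the integral of the whole
sum is
$$\int\sigma_0*\delta_0^{-1}=\int\delta_0^{-1}*\sigma_0.$$
By (\ref{eq:hall}), the two sides are $\int\sigma_0^+$ and
$\int\sigma_0^-$. Multiply by $\LL-1$ and put $t=1$.
\end{proof}

\subsection{Generating functions}
The next lemma is needed only for the corollary.

\begin{lem}\label{lem:sym}
The series $L_\beta^{eu}(q)$ is a Laurent polynomial, and
$N_\beta^{eu}(q)$ is the expansion of a rational function. Both are
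invariant under $q\leftrightarrow1/q$.
\end{lem}
\begin{proof}
The duality $\DD=\mathbf{R}\hH om(-,\oO_X)[2]$ is defined in families,
and it changes the type $(n,\beta)$ to $(-n,\beta)$. It preserves pure
one dimensional sheaves~\cite[Section~1.1]{HL} and reverses their
exact sequences. So it exchanges $\cC_\lambda$ and $\cC_{-\lambda}$,
and $N^{eu}_{n,\beta}=N^{eu}_{-n,\beta}$. Together with the
periodicity modulo $d=\omega\beta$, this shows that
$$g(q)=\tfrac12N^{eu}_{0,\beta}+\sum_{n>0}N^{eu}_{n,\beta}q^n
=\frac{\frac12N^{eu}_{0,\beta}(1+q^d)
+\sum_{j=1}^{d-1}N^{eu}_{j,\beta}q^j}{1-q^d}$$
satisfies $g(1/q)=-g(q)$. Hence $N_\beta^{eu}(q)=qg'(q)$ is rational
and invariant.

Let $\rR'$ be the set of $E\in\rR$ with $\Hom(\oO_x,E)=0$ for all
$x\in X$. For such $E$, Serre duality gives $\Hom(E,\oO_x[j])=0$ for
$j\notin[0,2]$. So $E$ is represented by a complex of vector bundles
in degrees $[-2,0]$. Conversely, such a complex $E$ satisfies
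$\Hom(\oO_x,E)=0$ and $\Hom(\cC,E[i])=0$ for $i<0$. If it is also
isomorphic to $\oO_X[1]$ outside a closed set of dimension at most
one, then $\hH^{-2}(E)=0$ and $\Hom(\cC,\hH^{-1}(E))=0$, so
$E\in\rR'$. This description shows that $\DD$ preserves $\rR'$.

By Harder-Narasimhan filtrations, $\sS_0^+$ is the set of $E\in\rR'$
with
$$\Hom(\cC_\lambda,E)=0\ \text{ for }\lambda>0,\qquad
\Hom(E,\cC_\lambda)=0\ \text{ for }\lambda\le0.$$
The set $\sS_0^-$ has the same description, with the ranges
$\lambda\ge0$ and $\lambda<0$. Thus $\DD$ exchanges $\sS_0^+$ and
$\sS_0^-$, and Lemma~\ref{lem:inv} gives
$L^{eu}_{n,\beta}=L^{eu}_{-n,\beta}$. By (\ref{eq:bound}), these
numbers vanish for $|n|>c_{\omega\beta}$.
\end{proof}

\begin{thm}\label{thm:main}
The following identity holds:
\begin{equation}\label{eq:main}
\sum_{\beta\ge0}P_\beta^{eu}(q)v^\beta=
\Bigl(\sum_{\beta\ge0}L_\beta^{eu}(q)v^\beta\Bigr)\cdot
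\exp\Bigl(\sum_{\beta>0}N_\beta^{eu}(q)v^\beta\Bigr).
\end{equation}
\end{thm}

The coefficient of $v^\beta$ on the right is a polynomial in finitely
many $L^{eu}_{\beta'}(q)$ and $N^{eu}_{\beta'}(q)$. So
Lemma~\ref{lem:sym} gives the following.

\begin{cor}\label{cor:main}
Each $P_\beta^{eu}(q)$ is the expansion at $q=0$ of a rational
function invariant under $q\leftrightarrow1/q$.
\end{cor}

\subsection{Transformation of the series $M_\lambda^\pm$}
\begin{prop}\label{prop:wc}
For $\lambda>0$, we have
$M_\lambda^+=M_\lambda^-\cdot\exp(\mathsf{N}_\lambda)$.
\end{prop}
\begin{proof}
By (\ref{eq:hall}) and Lemma~\ref{lem:trace}~(i),
$$\int\sigma_\lambda^-
=\int\delta_\lambda^{-1}*\sigma_\lambda^+*\delta_\lambda
=\int J_\lambda(\LL^{-1})*\sigma_\lambda^+.$$
Multiply by $\LL-1$ and put $t=1$. Both $J_\lambda(\LL^{-1})$ and
$(\LL-1)\sigma_\lambda^+$ are regular. So Lemma~\ref{lem:trace}~(ii)
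and Proposition~\ref{prop:key} give
$M_\lambda^-=\exp(-\mathsf{N}_\lambda)\cdot M_\lambda^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Fix $d,n_0\ge1$, and discard the monomials $q^nv^\beta$ with
$\omega\beta>d$. Choose $\lambda\in\frac1{d!}\ZZ$ with
$\lambda>n_0+c_d$. Apply (\ref{eq:chamber}) and
Proposition~\ref{prop:wc} at $1/d!,\,2/d!,\,\dots,\,\lambda$. By
Lemma~\ref{lem:inv}, the result is
$$M_\lambda^+=\Bigl(\sum_{\beta\ge0}L^{eu}_\beta(q)v^\beta\Bigr)\cdot
\exp\Bigl(\sum_{\beta>0}\ \sum_{0<n\le\lambda\omega\beta}
nN^{eu}_{n,\beta}q^nv^\beta\Bigr).$$
Consider the coefficient of $q^nv^\beta$ with $n\le n_0$.

By Lemma~\ref{lem:PT} and Lemma~\ref{lem:wall}~(iii), the universal
pair identifies the groupoid of $\CC$-points of
$[P_n(X,\beta)/\mathbb{G}_m]$, for the trivial action, with the
objects of type $(n,\beta)$ in $\sS_\lambda^+$. So the coefficient on
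the left is $e(P_n(X,\beta))$.

On the right, the first factor has $q$-exponents at least $-c_d$, by
(\ref{eq:bound}). The terms of $N^{eu}_{\beta'}(q)$ omitted from the
exponential have $q$-exponents greater than $n_0+c_d$. Restoring them
does not change our coefficient, which therefore agrees with that on
the right of (\ref{eq:main}). Since $d$ and $n_0$ are arbitrary, the
theorem follows.
\end{proof}

\subsection{Virtual classes}
Like the main theorem of~\cite{Toda}, Theorem~\ref{thm:main} concerns
unweighted Euler characteristics. The proof of Lemma~\ref{lem:trace}
uses that all points of $\Ext^1(B,A)$ are counted with the same
weight, and this fails once the Behrend function is inserted. We make
no claim about the weighted formula, for which see~\cite{BrH,BCR}.

\end{document}
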